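\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\rmlabel{\upshape({\itshape \roman*\,})}
\newcommand{\mr}{\xrightarrow{\mathrm{mr}}}
\newcommand{\mF}{m_{\mathrm{F}}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{A short proof of the constrained Ramsey threshold for forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For graphs $G$, $H_1$ and $H_2$, the relation $G\mr(H_1,H_2)$ says that no edge colouring of $G$ avoids both a monochromatic $H_1$ and a rainbow $H_2$. Collares, Kohayakawa, Moreira and Mota found the threshold for $G(n,p)\mr(H_1,H_2)$ for forests $H_2$. We give a short proof of their main theorem. The only results we quote are the R\"odl--Ruci\'nski theorem and the threshold for containing a fixed subgraph.
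\end{abstract}

\maketitle

\section{Introduction}

Let $G$, $H_1$ and $H_2$ be graphs. A subgraph of an edge-coloured graph is \emph{monochromatic} if its edges share one colour, and \emph{rainbow} if their colours are pairwise distinct. The notation $G\mr(H_1,H_2)$ means that each colouring of $E(G)$, with any number of colours, produces a monochromatic copy of $H_1$ or a rainbow copy of $H_2$. Large complete graphs have this \emph{constrained Ramsey property} exactly when $H_1$ is a star or $H_2$ is a forest (see~\cite{JJL}). This note concerns the case in which $H_2$ is a forest and $G$ is the binomial random graph $G(n,p)$.

An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. A function $\hat p=\hat p(H_1,H_2)$ of $n$ is the \emph{threshold} if, with high probability, $G(n,p)\mr(H_1,H_2)$ holds when $p\gg\hat p$ (the \emph{$1$-statement}) and fails when $p\ll\hat p$ (the \emph{$0$-statement}). With $v(J)$ and $e(J)$ counting the vertices and edges of $J$, the relevant densities are
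\[
 m(H)=\max_{J\subset H,\ v(J)\geq1}\frac{e(J)}{v(J)},
 \qquad
 m_2(H)=\max_{J\subset H,\ v(J)\geq3}\frac{e(J)-1}{v(J)-2}
\]
and
\[
 \mF(H_1,H_2)=\inf\{m(F): F\text{ is a forest with }F\mr(H_1,H_2)\}.
\]
A \emph{star forest} is a vertex-disjoint union of stars, and it is a \emph{constellation} if there are two or more of them. A \emph{cherry} is a copy of $K_{1,2}$, and a forest is \emph{short} if each of its components is an edge or a cherry. Isolated vertices are ignored when these names, or the name `star', are applied to a graph.

The following is the main theorem of Collares, Kohayakawa, Moreira and Mota.

\begin{theorem}[{\cite[Theorem~1.1]{CKMM}}]\label{thm:main}
Suppose that the graph $H_1$ has at least two edges and that the forest $H_2$ has at least three.
\begin{enumerate}[label=\rmlabel]
\item\label{it:m2} We have $\hat p(H_1,H_2)=n^{-1/m_2(H_1)}$ whenever $H_1$ is not a star forest. The same holds if $H_1$ is a constellation with $\Delta(H_1)\geq2$ and $H_2$ is not short.
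\item\label{it:mf} We have $\mF(H_1,H_2)<1$ and $\hat p(H_1,H_2)=n^{-1/\mF(H_1,H_2)}$ whenever $H_1$ is a star. The same holds if $H_1$ is a constellation and $H_2$ is short.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:main} in full. As in~\cite{CKMM}, the starting point is the theorem of R\"odl and Ruci\'nski~\cite{RR93,RR95} on a fixed number of colours. This is natural, because the $1$-statement in~\ref{it:m2} for a forest with $r+1$ edges implies theirs for $r$ colours. The task is to handle an unbounded number of colours. The proof in~\cite{CKMM}, which is the only earlier one we know of, has two substantial steps, and we replace both.

The first is the $1$-statement in~\ref{it:m2}. In~\cite{CKMM} it goes through an auxiliary property $\mathcal Q(b,r,H)$ and an induction on height, which builds linearly many disjoint rainbow $d$-ary trees from packings of rainbow stars and adjusts three constants at each stage. We build a single tree, with constants that are fixed throughout. Merging colours at random shows that few vertices see few colours. We delete all such vertices, find the tree minus a leaf in what remains, and put the leaf back (Lemma~\ref{lem:key}).

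The second is the construction of a forest $F\mr(H_1,H_2)$ for a constellation $H_1$ and a short forest $H_2$. In~\cite{CKMM} this is done by separating vertices according to the number of colours they see and then selecting nested families of monochromatic stars. We use a maximality argument instead: away from the vertices and colours of a maximal rainbow family of cherries, every connected subgraph is monochromatic (Proposition~\ref{prop:const}).

Both halves of the proof of Lemma~\ref{lem:key} have precedents. The merging step proves a variant of a lemma of Ruci\'nski and Truszczy\'nski~\cite[Lemma~2]{RT}, which is quoted in~\cite{CKMM}; for complete graphs, such a comparison of local and ordinary colourings goes back to Truszczy\'nski and Tuza~\cite{TT}. Wu and Yan~\cite[Section~2]{WY} use the same leaf induction for colourings of $K_n$ with small colour classes. The remaining steps follow~\cite{CKMM}, and are proved here to keep the note self-contained. They are the union bound, the reduction to connected graphs (with a shorter computation), the $0$-statements and the case of a star.

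The other case, in which $H_1=K_{1,k}$ and $H_2$ contains a cycle, is not treated here. Kohayakawa, Konstadinidis and Mota~\cite{KKM} proved a $1$-statement at $n^{-1/m_2(H_2)}$, and Behague, Hancock, Hyde, Letzter and Morrison~\cite{BHHLM} proved the matching $0$-statement for $k\geq3$.

Section~\ref{sec:random} collects what we need about $G(n,p)$. Section~\ref{sec:m2} proves part~\ref{it:m2} of Theorem~\ref{thm:main}, and Section~\ref{sec:mf} proves part~\ref{it:mf}. Section~\ref{sec:open} comments on the value of $\mF(H_1,H_2)$.

\section{Random graphs}\label{sec:random}

If $p\ll n^{-1}$, then the expected number of cycles in $G(n,p)$ is at most $\sum_{j\geq3}(np)^j=o(1)$, so $G(n,p)$ is a forest with high probability. Beyond this we use two classical theorems, both of which are also used in~\cite{CKMM}.

\begin{theorem}[Bollob\'as~\cite{Bo}]\label{thm:sub}
If $F$ is a graph with $e(F)\geq1$ and $p\gg n^{-1/m(F)}$, then with high probability $G(n,p)$ contains a copy of $F$.
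\end{theorem}

As usual, $G\to(H)_r$ means that no colouring of $E(G)$ with at most $r$ colours avoids a monochromatic copy of $H$.

\begin{theorem}[R\"odl and Ruci\'nski~\cite{RR93,RR95}]\label{thm:RR}
Fix an integer $r\geq2$ and a graph $H$ that contains a cherry.
\begin{enumerate}[label=\rmlabel]
\item\label{it:RR0} If $H$ is not a star forest and $p\ll n^{-1/m_2(H)}$, then with high probability $G(n,p)\not\to(H)_r$.
\item\label{it:RR1} There are $b,C>0$ such that $\PP\big(G(n,p)\not\to(H)_r\big)\leq\exp(-bn^2p)$ for all sufficiently large $n$ and all $p\geq Cn^{-1/m_2(H)}$.
\end{enumerate}
\end{theorem}

Part~\ref{it:RR1} is contained in~\cite[Theorem~3]{RR95}. It is strong enough for a union bound over vertex sets.

\begin{corollary}\label{cor:subsets}
Let $r$ and $H$ be as above, let $0<\varepsilon\leq1$ be fixed and let $p\gg n^{-1/m_2(H)}$. With high probability, $G=G(n,p)$ satisfies $G[W]\to(H)_r$ for every set $W$ of $N=\lfloor\varepsilon n\rfloor$ vertices.
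\end{corollary}

\begin{proof}
Each $G[W]$ is distributed as $G(N,p)$, and $p\gg N^{-1/m_2(H)}$. For large $n$, the probability that some $W$ fails is therefore at most $2^n\exp(-bN^2p)$. This tends to $0$, because $m_2(H)\geq1$ gives $np\to\infty$.
\end{proof}

\section{Threshold at \texorpdfstring{$n^{-1/m_2(H_1)}$}{the 2-density}}\label{sec:m2}

Throughout this section, $H_1$ and $H_2$ are as in Theorem~\ref{thm:main}~\ref{it:m2}. In particular $H_1$ contains a cherry, so $m_2(H_1)\geq1$.

\subsection{\texorpdfstring{$1$}{1}-statement}

We first check that $H_1$ can be made connected at no cost.

\begin{proposition}\label{prop:conn}
There is a connected graph $H\supset H_1$ with $m_2(H)=m_2(H_1)$.
\end{proposition}

\begin{proof}
It suffices to show that joining two components of $H_1$ by an edge does not increase $\mu=m_2(H_1)$, since this step can be repeated. A subgraph $J$ with $v(J)\geq3$ that uses the new edge consists of that edge and vertex-disjoint graphs $J_1,J_2\subset H_1$ with $v(J_1)\geq2$ and $v(J_2)\geq1$. We have $e(J_i)-1\leq\mu(v(J_i)-2)$ whenever $v(J_i)\geq2$. As $\mu\geq1$, we get $e(J_2)+1\leq\mu\,v(J_2)$, and this is also true if $v(J_2)=1$. Hence
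\[
 e(J)-1=\big(e(J_1)-1\big)+\big(e(J_2)+1\big)\leq\mu\big(v(J)-2\big).\qedhere
\]
\end{proof}

A vertex \emph{sees} a colour if it lies on an edge of that colour.

\begin{observation}\label{obs:leaf}
In an edge-coloured graph, let $R$ be a rainbow tree with at most $k$ vertices, and let $v\in V(R)$ see at least $2k$ colours. Then $R$ extends to a rainbow tree with a new leaf attached to $v$.
\end{observation}

Indeed, among $2k$ edges of distinct colours at $v$, at most $k-1$ have their other end in $R$, and at most $k-1$ have a colour used on $R$.

The following deterministic lemma takes us from a fixed number of colours to an arbitrary number.

\begin{lemma}\label{lem:key}
Let $k$ and $N$ be positive integers, $H$ a connected graph and $T$ a tree with at most $k$ vertices. If $v(G)\geq2Nv(T)$ and $G[W]\to(H)_{4k^2}$ for every set $W$ of $N$ vertices of $G$, then $G\mr(H,T)$.
\end{lemma}

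\begin{proof}
We use induction on $v(T)$, the case $v(T)=1$ being trivial. Let $\chi$ be a colouring of $E(G)$ without a monochromatic $H$, and let $X$ be the set of vertices that see fewer than $2k$ colours.

Give each colour $c$ an independent uniformly random label $f(c)\in\{1,\dots,4k^2\}$. Let $W$ consist of those $v\in X$ for which the colours seen by $v$ get distinct labels. A vertex of $X$ lies outside $W$ with probability at most $\binom{2k}{2}/(4k^2)<1/2$, so we may fix $f$ with $|W|\geq|X|/2$. Adjacent edges of $G[W]$ that agree under $f\circ\chi$ also agree under $\chi$. Since $H$ is connected, $f\circ\chi$ has no monochromatic $H$ in $G[W]$. Thus $|W|<N$, and so $|X|<2N$.

Let $T'$ be $T$ with one leaf deleted. The graph $G-X$ has at least $2Nv(T')$ vertices, so by induction it contains a copy of $T'$ that is rainbow under $\chi$. Every vertex of this copy sees at least $2k$ colours in $G$, and Observation~\ref{obs:leaf} supplies the missing leaf.
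\end{proof}

To deduce the $1$-statement, let $p\gg n^{-1/m_2(H_1)}$. Take $H$ from Proposition~\ref{prop:conn} and a tree $T\supset H_2$, and put $k=v(T)$ and $N=\lfloor n/(2k)\rfloor$. By Corollary~\ref{cor:subsets} with $r=4k^2$ and $\varepsilon=1/(2k)$, the graph $G(n,p)$ satisfies the hypotheses of Lemma~\ref{lem:key} with high probability. In that event $G(n,p)\mr(H,T)$, and hence $G(n,p)\mr(H_1,H_2)$.

\subsection{\texorpdfstring{$0$}{0}-statement}

Let $p\ll n^{-1/m_2(H_1)}$. If $H_1$ is not a star forest, then with high probability Theorem~\ref{thm:RR}~\ref{it:RR0} gives a $2$-colouring of $G(n,p)$ without a monochromatic $H_1$. It has no rainbow $H_2$, since $e(H_2)\geq3$.

Otherwise $H_1$ is a constellation and $m_2(H_1)=1$, so with high probability $G(n,p)$ is a forest. Root each of its components. We use one end of each edge as the colour of that edge. All colour classes are then stars, which rules out a monochromatic $H_1$. As $H_2$ is not short, it contains $K_{1,3}$ or a path with three edges.
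\begin{itemize}
\item In the first case, use the end closer to the root. Each vertex sees at most two colours, so no $K_{1,3}$ is rainbow.
\item In the second case, use the end of odd depth. A path with three edges has an inner vertex of odd depth, and its two edges at that vertex have the same colour.
\end{itemize}
In both cases there is no rainbow $H_2$. This proves Theorem~\ref{thm:main}~\ref{it:m2}.\qed

\section{Threshold at \texorpdfstring{$n^{-1/\mF(H_1,H_2)}$}{the forest density}}\label{sec:mf}

The main point in Theorem~\ref{thm:main}~\ref{it:mf} is that some forest $F$ satisfies $F\mr(H_1,H_2)$. Write $T(d,h)$ for the rooted tree in which all leaves have depth $h$ and every other vertex has $d$ children, and $sJ$ for the union of $s$ vertex-disjoint copies of $J$.

\begin{proposition}\label{prop:star}
Every tree $T$ with at most $k$ vertices satisfies $T(2k^2,k)\mr(K_{1,k},T)$.
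\end{proposition}

\begin{proof}
If there is no monochromatic $K_{1,k}$, then every vertex of depth less than $k$ sees at least $2k$ colours. Start at the root and grow a rainbow copy of $T$ one leaf at a time by Observation~\ref{obs:leaf}. The copy never reaches depth $k$, so the observation applies at every step.
\end{proof}

\begin{proposition}\label{prop:const}
Let $s\geq2$, and let $F$ consist of $2s^2$ vertex-disjoint copies of $T(2s^2,2)$. Then $F\mr(sK_{1,s},sK_{1,2})$.
\end{proposition}

\begin{proof}
Suppose that some colouring of $F$ has no monochromatic $sK_{1,s}$ and no rainbow $sK_{1,2}$. Let $R$ be a maximal rainbow union of vertex-disjoint cherries, possibly empty. It has at most $s-1$ cherries and so at most $2s-2$ colours, which we call \emph{old}.

For each old colour, at most $s-1$ components of $F$ contain a $K_{1,s}$ of that colour. Since $(s-1)+(2s-2)(s-1)<2s^2$, some component $B$ is disjoint from $R$ and has no monochromatic $K_{1,s}$ of an old colour. Each vertex of $B$ then lies on at most $(2s-2)(s-1)\leq2s^2-s$ edges with old colours, so $B$ contains a copy of $T(s,2)$ that uses no old colour.

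By the maximality of $R$, this copy has no rainbow cherry. Being connected, it is monochromatic. But it contains $sK_{1,s}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{it:mf}]
If $H_1$ is a star, choose a tree $T\supset H_2$ and $k\geq v(T)$ with $H_1\subset K_{1,k}$. Otherwise choose $s\geq2$ with $H_1\subset sK_{1,s}$ and $H_2\subset sK_{1,2}$. Proposition~\ref{prop:star} or~\ref{prop:const} shows that there is a forest $F\mr(H_1,H_2)$. Take one for which the order $\ell$ of a largest component is as small as possible, and note that $\ell\geq2$. A forest whose largest component has $j$ vertices has maximum density $1-1/j$. Therefore
\[
 \mF(H_1,H_2)=m(F)=1-1/\ell<1.
\]

If $p\gg n^{-\ell/(\ell-1)}$, then with high probability $G(n,p)$ contains $F$ by Theorem~\ref{thm:sub}, which gives the $1$-statement. If $p\ll n^{-\ell/(\ell-1)}$, then $p\ll n^{-1}$ and the expected number of $\ell$-vertex trees in $G(n,p)$ is $O(n^\ell p^{\ell-1})=o(1)$. So with high probability $G(n,p)$ is a forest whose components all have fewer than $\ell$ vertices, and the minimality of $\ell$ gives the $0$-statement.
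\end{proof}

\section{Open problems}\label{sec:open}

Collares, Kohayakawa, Moreira and Mota ask for the exact value of $\mF(H_1,H_2)$, or equivalently of the integer $\ell$ in the last proof. Our argument does not determine it. For a constellation $H_1\subset sK_{1,s}$ and a short forest $H_2\subset sK_{1,2}$, Proposition~\ref{prop:const} gives $\ell\leq4s^4+2s^2+1$, whereas the tree in~\cite[Proposition~4.2]{CKMM} has $\Theta(s^9)$ vertices. It would be interesting to know the order of growth of $\ell$ for the pair $(sK_{1,s},sK_{1,2})$.

\end{document}
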